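# One More Option: Multi-Product Dynamic Pricing at the Full-Feedback Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller prices $d$ products for a stream of unit-demand buyers and sees only what each buyer chooses. How many menu options does she need in order to learn as fast as if she saw their values? For one product the answer is known to be two. We prove that in general it is exactly $d+1$.

Adding a single discounted lottery to the price list gives regret $\widetilde O(\sqrt T)$ for every fixed $d$. This holds for arbitrary adversarial values, and against any finite class of contextual pricing policies. With $d$ options the regret is $\Omega(T^{2/3})$, and we attain this rate up to logarithms for every $d\ge3$. We also show that the factor $(\log T)^{\Theta(d)}$ in our main bound is necessary for every constant menu size.

## 1. Introduction

### 1.1 Model

A seller has unlimited supply of $d$ products. In round $t=1,\dots,T$, a buyer who wants at most one product arrives with values $v_t\in[0,1]^d$. Alternative $0$ is "no product" and has value and price $0$.

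An *option* $(q,\pi)$ is a probability vector $q$ on $\{0,\dots,d\}$ together with a payment $\pi\in[0,1]$. Its utility is $q\cdot v-\pi$. A *menu of size $m$* has at most $m$ options besides the outside option $(\mathbf e_0,0)$. The buyer takes an option of largest utility, breaking ties toward higher payment and then by position in the menu. The seller observes only this choice and collects its payment $\pi_t$.

An *item pricing* $p\in[0,1]^d$ is the menu $\{(\mathbf e_k,p_k)\}_{k=1}^d$. Let $r(p,v)$ be the payment it collects from $v$. An adversary chooses $v_t$ knowing the past, but not the seller's current randomness. The regret is
$$\mathbb E\Big[\sup_{p\in[0,1]^d}\sum_t r(p,v_t)-\sum_t\pi_t\Big].$$
Let $R_{d,m}(T)$ be the minimax regret with menus of size $m$.

### 1.2 Best previous results

**One product.** Kleinberg and Leighton [KL] proved that posted prices have regret $\widetilde\Theta(T^{2/3})$. Dai, Lin and Slivkins [DLS] showed that two options give $\widetilde O(\sqrt T)$ for i.i.d. values, with instance-wise refinements, and that $\Omega(\sqrt T)$ holds even when values are revealed. For adversarial values they needed three options and asked whether two suffice. Zuo [Z] obtains $\widetilde O(\sqrt T)$ with two options against oblivious adversaries, also with expert advice. Both approaches rely on prices being totally ordered.

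**Several products.** Regret $\widetilde O(\sqrt T)$ is known under parametric choice models such as the logit model [JNS]. For arbitrary adversarial values, Balcan and Beyhaghi [BB] learn menus by discretization. A bandit algorithm on such a grid has a regret exponent that tends to $1$ with the dimension.

Castiglioni, Lunghi and Marchesi [CLM1] study a related i.i.d. model in which the reward is governed by one $d$-dimensional orthant. They obtain $T^{3/4}(\log T)^{O(d)}$. In dimension two this was improved to $\widetilde O(T^{7/10})$ [CLM2], and to $\widetilde O(T^{2/3})$ for profit in bilateral trade [BDFL].

To my knowledge, no $\widetilde O(\sqrt T)$ bound for arbitrary values was known for any $d\ge2$ and any bounded menu size.

### 1.3 New results

Throughout, $C$ is an absolute constant and $T\ge2$.

**Theorem 1.** For fixed $d$ and $m$,
$$R_{d,m}(T)=\begin{cases}\Theta(T)&\text{if }m<d,\\ \widetilde\Theta(T^{2/3})&\text{if }m=d\ne2,\\ \widetilde\Theta(\sqrt T)&\text{if }m>d.\end{cases}$$
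For $m=d=2$, the regret lies between $\Omega(T^{2/3})$ and $\widetilde O(T^{3/4})$. For $m>d\ge2$ and $T\ge T_0(d)$,
$$c_d\sqrt{T(\log T)^{d-1}/m}\ \le\ R_{d,m}(T)\ \le\ (Cd\log T)^{Cd}\sqrt T .$$

The upper bounds hold in a more general setting, in which the catalog may contain any number of products. In each round, each of $N\ge2$ experts recommends a *price list*: an ordered assortment of $d$ products with prices in $[0,1]$. The recommendations are adversarial, so they may depend on arbitrary contexts. At most $K$ distinct assortments are recommended in a round. Regret is measured against the best expert in hindsight.

**Theorem 2 (upper bounds).** The following expected regrets are achievable.

- **(a)** With $d+1$ options, namely a price list and one lottery: $(Cd\log T)^{Cd}\sqrt{KT\log N}$.
- **(b)** For $K=1$, with posted prices only (products may be withheld): $(Cd\log T)^{Cd}\,T^{3/4}(\log N)^{1/4}$.
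- **(c)** For $K=1$ and $d\ge3$, with $d$ options: $C_d(\log T)^{d+1}\,T^{2/3}(\log N)^{1/3}$.

**Theorem 3 (lower bounds).** Let $T\ge T_0(d)$. Every algorithm with menus of size $m$ has at least the following regret on some i.i.d. instance.

- **(a)** $T(1-m/d)$, if $m<d$.
- **(b)** $c_dT^{2/3}$, if $m=d$.
- **(c)** $c_d\sqrt{T(\log T)^{d-1}/m}$, for all $m$ and $d\ge2$.

Theorem 1 follows by using the grid of experts in Section 2, together with the results of [KL, DLS] for $d=1$.

### 1.4 The main idea

For one product, a second option tests whether the value lies in an interval. The analogue for $d$ products is a box with one corner at the posted prices. Such a box has $d$ new facets, whereas one new option supplies only one.

We get around this by giving the lottery an exponentially distributed discount. Its acceptance probability is then an exponential of a linear form, so it factors over coordinates. A signed sum of $O(d\log T)$ exponentials in each coordinate acts as a smooth window, and products of these windows replace boxes. This gives revenue estimates of small variance. A second use of the same query supplies an optimistic bonus for prices that are played too rarely to be estimated.

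Discounted lotteries over products are known in marketing as opaque or probabilistic goods [FX]. Here they serve only to gather information.

## 2. Two standard reductions

Assume $T\ge\max\{d+1,K\log N\}$, since otherwise Theorem 2 is trivial.

Fix a buyer. For a price list $p$, let $u_k(p)=v_k-p_k$ be the utility of its $k$-th alternative, with $u_0=0$. Define the *shortfalls*
$$y_k(p)=\max_j u_j(p)-u_k(p)\in[0,2].$$
We use two variants of the revenue $r(p)$:

- $\bar r(p)$ is the largest $p_i$ with $y_i(p)\le T^{-2}$.
- $r^\circ(p)=p_i$ if $u_i(p)-u_k(p)\ge T^{-5}$ for all $k\ne i$. If there is no such $i$, then $r^\circ(p)=0$.

We prove Theorem 2 with each expert credited $\bar r\ge r$. If $\|p-p^*\|_\infty\le T^{-2}/2$, then $\bar r(p)\ge r(p^*)-T^{-2}$. Hence a grid of $(T^2+1)^d$ constant experts competes with all item pricings, at an additive cost of at most $1$.

In each round, draw $\xi_1,\dots,\xi_d$ independently and uniformly from $[0,T^{-2}]$, and set $\xi_0=0$. Replace every recommendation $p$ by
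$$p'=(1-1/T)p+\xi .$$
Proportional discounting is a standard device, usually attributed to Nisan. For each expert and each $\delta>0$, a union bound over pairs gives
$$\Pr[\text{two utilities under }p'\text{ are within }\delta]\le d(d+1)\delta T^2\le\delta T^4. \tag{1}$$

**Lemma 4.** $\mathbb E_\xi\, r^\circ(p')\ge\bar r(p)-4/T$.

*Proof.* Let $i$ attain $\bar r(p)$, and let $j$ be optimal under $p'$. Add the inequalities $u_j(p')\ge u_i(p')$ and $u_i(p)\ge u_j(p)-T^{-2}$. This gives $p_j/T\ge p_i/T-2T^{-2}$, so $p'_j\ge p_i-3/T$. By (1), $r^\circ(p')=p'_j$ except with probability $1/T$. ∎

The next lemma is exponential weights with a variance bonus, in the spirit of Exp3.P [ACFS]. Let $\mathbb E_t$ condition on the past, on $v_t$, and on the unperturbed recommendations. Let $g_t(f)$ be the value of $\bar r$ at the recommendation of expert $f$.

**Lemma 5.** Suppose that, given any distribution $w$ on experts, the seller can play a round and compute estimates $\hat g(f)$ such that:

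- **(H1)** $\mathbb E_t\,\hat g(f)\ge g_t(f)-\beta$ for every $f$;
- **(H2)** $\mathbb E_t\sum_f w(f)\hat g(f)\le\mathbb E_t\,\pi_t+\beta$;
- **(H3)** $|\hat g(f)|\le B$ for every $f$;
- **(H4)** $\mathbb E_t\sum_f w(f)\hat g(f)^2\le V$.

Then regret $4B\log N+2VT/B+2\beta T$ is achievable.

*Proof.* Put $\eta=1/(2B)$, $x_t=\eta\hat g_t$ and $X_t=\sum_{s\le t}(x_s+x_s^2)$. Use the weights $w_t(f)\propto e^{X_{t-1}(f)}$. For $|x|\le\frac12$ we have $e^{x+x^2}\le1+x+3x^2$ and $e^{-x-x^2}\le1-x$.

Applying the first inequality to the potential $\sum_fe^{X_t(f)}$ gives
$$\max_fX_T(f)\le\log N+\sum_{t,f}w_t(f)\big(x_t(f)+3x_t(f)^2\big).$$
By the second inequality and (H1), $\exp\big(\eta\sum_{s\le t}(g_s(f)-\beta)-X_t(f)\big)$ is a supermartingale for each $f$. Summing over $f$ and using Jensen's inequality,
$$\mathbb E\max_f\Big[\eta\sum_t(g_t(f)-\beta)-X_T(f)\Big]\le\log N .$$
Add the two bounds, apply (H2) and (H4), and divide by $\eta$. ∎

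In Sections 3 and 4 we fix a round. The letters $p$ and $a$ denote *perturbed* recommendations, and $w$ is viewed as a distribution on them.

## 3. One extra option suffices

### 3.1 The query

**Lemma 6.** Let $a$ be the recommendation of an expert chosen independently of $\xi$. Let $\lambda\in(0,\infty)^{d+1}$ and $\delta\in(0,1)$. There are a random menu of size $d+1$, a bit $Z$ computed from the buyer's choice, and a bit $Z^\circ$, such that almost surely
$$\mathbb E[Z^\circ\mid\xi,a,\lambda]=\frac{e^{-\lambda\cdot y(a)}}{d+1}. \tag{2}$$
Except with probability $2\delta T^4$, we have $Z=Z^\circ$ and the payment is at least $r(a)-\delta$.

*Proof.* Draw $j$ uniformly from $\{0,\dots,d\}$ and $W\sim\mathrm{Exp}(1)$. Let $i^*$ be the buyer's favorite alternative under $a$, which is almost surely unique. Set
$$Z^\circ=\mathbf 1[j=i^*,\ W>\lambda\cdot y(a)].$$
This satisfies (2).

Put $\zeta=\delta/(2\|\lambda\|_1+W)$. Offer $a$ together with the lottery
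$$q=\mathbf e_j+\zeta\sum_k\lambda_k(\mathbf e_k-\mathbf e_j),\qquad \pi=q\cdot a-\zeta W\in[a_j-\delta,1],$$
and let $Z$ indicate that the lottery is chosen. If $\pi<0$, omit the lottery and let $Z$ indicate that alternative $j$ is chosen.

Except with probability $2\delta T^4$, the utilities under $a$ differ pairwise by more than $\delta$, and $a_k\ge\delta$ for all $k\ge1$. Assume this event. The lottery has utility
$$u_j+\zeta\Big(W-\sum_k\lambda_k(u_j-u_k)\Big),$$
which is within $\delta$ of $u_j$. So, if it is offered, it is chosen exactly when $Z^\circ=1$, up to a null event. The payment is at least $a_{i^*}-\delta$ in all cases.

If the lottery is omitted, then $j=0$. If also $i^*=0$, the omitted lottery has positive utility, so $W>\lambda\cdot y(a)$. Thus $Z=Z^\circ$ in this case too. ∎

### 3.2 A window made of few exponentials

**Lemma 7.** Let $n\ge4$ and $\tau=e^{-n}$. There is a function $H(x)=1-\sum_{j=1}^nb_je^{-(j/n)^2x}$ on $\mathbb R$, with all $|b_j|\le2$, such that:

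- $H$ increases from $0$ to $1$ on $[0,\infty)$;
- $|H|\le\tau$ on $[-1,1]$;
- $H\ge1-\tau$ on $[2n^3,\infty)$.

*Proof.* Consider a sum of independent exponential variables with rates $(j/n)^2$, for $j=1,\dots,n$. By partial fractions, its distribution function on $[0,\infty)$ has the stated form, with
$$b_j=\prod_{k\ne j}\frac{k^2}{k^2-j^2}=2(-1)^{j-1}\binom{2n}{n+j}\Big/\binom{2n}{n}.$$
Integrating the joint density instead gives
$$H(x)=\frac{(n!)^2}{n^{2n}}\,x^n\int_{t\ge0,\ \sum t_j\le1}e^{-x\sum_j(j/n)^2t_j}\,dt .$$
Both sides are entire, so this identity holds for all real $x$. For $|x|\le1$ it gives $|H(x)|\le e\,n!/n^{2n}\le e\,n^{-n}\le\tau$. For $x\ge2n^3$ we have $1-H(x)\le2ne^{-2n}\le\tau$. ∎

Define the window
$$\psi(x)=H(x)-H(x/2)=\sum_{j=1}^{2n}c_je^{-\alpha_jx},\qquad|c_j|\le2,\quad\frac1{2n^2}\le\alpha_j\le1 .$$
By Lemma 7,
$$\psi(0)=0,\qquad0\le\psi\le1\text{ on }[0,\infty),\qquad|\psi|\le2\tau\text{ on }[-1,1]\cup[4n^3,\infty). \tag{3}$$

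Let $s_h=2^{2-h}$. A *pattern* $\sigma=(i,\ell)$ consists of an alternative $i\in\{0,\dots,d\}$ and levels $\ell_k\in\{0,\dots,n\}$ for $k\ne i$. We also put $\ell_i=\max_{k\ne i}\ell_k$. There are $S=(d+1)(n+1)^d$ patterns.

Take $n=\lceil C_0d\log T\rceil$. Since $T>d$, a large absolute constant $C_0$ ensures
$$S\tau\le1/T,\qquad2n^3s_n\le T^{-5}.$$
Define
$$\Psi_\sigma(p)=\prod_{k\ne i}\psi\big(y_k(p)/s_{\ell_k}\big)\ge0,\qquad\tilde r(p)=\sum_{\sigma=(i,\ell)}p_i\Psi_\sigma(p).$$
By telescoping, $\tilde r(p)=\sum_ip_i\prod_{k\ne i}\Gamma(y_k(p))$, where $\Gamma(y)=H(y/s_n)-H(y/8)$. On $[0,2]$ we have $0\le\Gamma\le1$. Also $\Gamma(0)=0$, and $\Gamma\ge1-2\tau$ on $[T^{-5},2]$. Therefore
$$r^\circ(p)-2/T\le\tilde r(p)\le r(p). \tag{4}$$

### 3.3 The estimator

Fix a threshold $\theta\in[1/(2T),1]$, and note that $\tau\le\theta$.

**Cells.** Two price lists lie in the same *$\sigma$-cell* if they have the same assortment and the same value of $\lfloor(1+p_k-p_i)/s_{\ell_k}\rfloor$ for every $k\ne i$. Write $C_\sigma(p)$ for the cell of $p$. Raising levels refines the partition. When all levels are $0$, the cells are the assortments.

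A cell is *heavy* if its $w$-mass is at least $\theta$, and *light* otherwise. Let $C^+_\sigma(p)$ be the cell of $p$ after every level is raised by one. This splits each $\sigma$-cell into at most $2^d$ parts.

Given $i$, write $x_k(p)=u_i(p)-u_k(p)=y_k(p)-y_i(p)$. For $a\in C_\sigma(p)$, the offsets
$$z_k=\frac{x_k(p)-x_k(a)}{s_{\ell_k}}=\frac{(p_k-p_i)-(a_k-a_i)}{s_{\ell_k}}\in(-1,1)$$
do not depend on $v$, so the seller knows them.

**Probes.** Let $D=(d+1)(4n^3+2)$. A *probe* for the pattern $\sigma$ consists of a rate vector $\lambda$ and a coefficient $\kappa(p,a)$. There are two kinds.

- For each $(j_k)_{k\ne i}\in\{1,\dots,2n\}^d$ there is a *window probe*, with
$$\lambda_k=\frac{\alpha_{j_k}}{s_{\ell_k}}\ \ (k\ne i),\qquad\lambda_i=\frac1{s_{\ell_i}},\qquad\kappa=p_i\prod_{k\ne i}c_{j_k}e^{-\alpha_{j_k}z_k}.$$
- There is one *bonus probe*, with
$$\lambda_k=\frac1{Ds_{\ell_k}}\ \ (0\le k\le d),\qquad\kappa=3\cdot\mathbf 1[C_\sigma^+(p)\text{ is light}].$$

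There are $\Pi=S((2n)^d+1)$ probes in total. Every probe has $|\kappa|\le6^d$, and $\lambda_k\ge1/(Ds_{\ell_k})$ for all $k$.

**The round.** Draw $a\sim w$ and, independently, a uniformly random probe. Let $\sigma$ be its pattern. Run the query of Lemma 6 with $a$ and the probe's $\lambda$. For each recommendation $p$, set
$$\hat g(p)=\mathbf 1[p\text{'s assortment is light}]+(d+1)\,\Pi\,Z\,\kappa(p,a)\,\frac{\mathbf 1[a\in C_\sigma(p),\ C_\sigma(p)\text{ heavy}]}{w(C_\sigma(p))}. \tag{5}$$

### 3.4 Analysis

The first lemma says that a query at $a$ measures $\Psi_\sigma(p)$ for every $p$ in the same cell.

**Lemma 8 (transfer).** Let $a\in C_\sigma(p)$. The sum of $\kappa(p,a)e^{-\lambda\cdot y(a)}$ over the window probes of $\sigma$ is within $4\tau$ of $p_i\Psi_\sigma(p)$.

*Proof.* The sum equals $p_i\Phi$, where
$$\Phi=e^{-y_i(a)/s_{\ell_i}}\prod_{k\ne i}\psi\big(y_k(a)/s_{\ell_k}+z_k\big).$$
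By (3), every factor has absolute value at most $1$. There are three cases.

1. Suppose $y_i(a)=y_i(p)=0$. Then $y_k=x_k$ at both $a$ and $p$, so $\Phi=\Psi_\sigma(p)$.
2. Suppose $y_i(a)=0<y_i(p)$. Some $k\ne i$ has $y_k(p)=0$, so $\Psi_\sigma(p)=0$. For this $k$ we have $x_k(p)<0\le x_k(a)$. The $k$-th argument of $\psi$ in $\Phi$ is thus $x_k(p)/s_{\ell_k}\in(-1,0)$, so $|\Phi|\le2\tau$.
3. Suppose $y_i(a)>0$. Some $k\ne i$ has $y_k(a)=0$, so $|\Phi|\le|\psi(z_k)|\le2\tau$. If $y_i(p)>0$, then $\Psi_\sigma(p)=0$. Otherwise $y_k(p)=x_k(p)<s_{\ell_k}$, because $x_k(a)<0$. So $\Psi_\sigma(p)\le2\tau$. ∎

**Lemma 9 (locality).** Let $M=(2nD+1)^d$. For each buyer and each pattern $\sigma$, there is a set of at most $KM$ *near* cells with the following property. If $a$ lies in any other $\sigma$-cell, then $e^{-\lambda\cdot y(a)}\le\tau$ for every probe of $\sigma$.

*Proof.* If $e^{-\lambda\cdot y(a)}>\tau$, then $y_k(a)<nDs_{\ell_k}$ for all $k$, including $k=i$. Since $s_{\ell_i}\le s_{\ell_k}$, we get $|x_k(a)|<nDs_{\ell_k}$. For a given assortment, this confines each $a_k-a_i$ to an interval of length $2nDs_{\ell_k}$. Together these constraints allow at most $M$ cells. ∎

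For a heavy cell $C_\sigma(p)$, let
$$\mathrm{bon}_\sigma(p)=3\cdot\mathbf 1[C^+_\sigma(p)\text{ is light}]\cdot\mathbb E_{a\sim w}\big[e^{-\lambda\cdot y(a)}\mid a\in C_\sigma(p)\big],$$
where $\lambda$ belongs to the bonus probe of $\sigma$. The estimator drops all light cells. The next lemma shows that a bonus compensates whenever this matters.

**Lemma 10 (optimism).** Suppose that $p$'s assortment is heavy, $C_\sigma(p)$ is light, and $\Psi_\sigma(p)>2\tau$. Then some pattern $\sigma'$ has $C_{\sigma'}(p)$ heavy and $\mathrm{bon}_{\sigma'}(p)\ge1$.

*Proof.* By (3), $s_{\ell_k}<y_k(p)<4n^3s_{\ell_k}$ for all $k\ne i$. In particular $y_i(p)=0$, and so $x_k(p)=y_k(p)$.

Let $\sigma_h$ be the pattern with alternative $i$ and levels $\min(\ell_k,h)$. The cell of $p$ is heavy for $h=0$ and light for $h=\ell_i$. Choose $h<\ell_i$ such that it is heavy for $\sigma_h$ and light for $\sigma_{h+1}$. Put $\sigma'=\sigma_h$, with levels $\ell'_k$, and note that $\ell'_i=h$. The cell $C^+_{\sigma'}(p)$ is contained in $C_{\sigma_{h+1}}(p)$, so it is light.

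Let $a\in C_{\sigma'}(p)$, so that $|x_k(a)-x_k(p)|<s_{\ell'_k}$ for all $k\ne i$. If $\ell_k\le h$, then $x_k(a)>0$. If $\ell_k>h$, then $x_k(a)>-s_h$. Hence
$$y_i(a)\le s_h,\qquad y_k(a)=x_k(a)+y_i(a)\le(4n^3+2)s_{\ell'_k}.$$
The bonus probe of $\sigma'$ therefore has $\lambda\cdot y(a)\le1$. This gives $\mathrm{bon}_{\sigma'}(p)\ge3/e>1$. ∎

**Proof of Theorem 2(a).** First replace $Z$ by $Z^\circ$ and condition on $\xi$. By (2), Lemma 8 and $S\tau\le1/T$, the mean $\mathbb E\,\hat g(p)$ is within $4/T$ of
$$\mathbf 1[p\text{'s assortment is light}]+\sum_{\sigma:\ C_\sigma(p)\text{ heavy}}\big(p_i\Psi_\sigma(p)+\mathrm{bon}_\sigma(p)\big). \tag{6}$$
All terms in (6) are nonnegative. We check the conditions of Lemma 5.

*(H1).* If the assortment is light, or if Lemma 10 applies to some pattern, then (6) is at least $1$. Otherwise the patterns with light cells contribute at most $2S\tau\le2/T$ to $\tilde r(p)$. In either case (4) gives $\mathbb E\,\hat g(p)\ge r^\circ(p)-8/T$. Averaging over $\xi$ and using Lemma 4 gives (H1) with error $12/T$.

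*(H2).* The light assortments have total mass at most $K\theta$. Fix a pattern $\sigma$. Its near cells contain at most $2^dKM$ light subcells, each of mass below $\theta$. So its bonus contributes at most $3(2^dKM\theta+\tau)$ on average over $p\sim w$. By (4),
$$\sum_pw(p)\,\mathbb E\,\hat g(p)\le\mathbb E_{a\sim w}\,r(a)+K\theta+3S2^dKM\theta+7/T .$$

*(H3).* By (5), $|\hat g(p)|\le1+(d+1)\Pi\,6^d/\theta$.

*(H4).* Since $Z^\circ$ is a bit, (2) is also its second moment. Summing over the recommendations in each cell gives
$$\sum_pw(p)\,\mathbb E\,\hat g(p)^2\le2+2(d+1)\Pi\,36^d\sum_{\text{probes}}\ \sum_{\text{heavy cells }\mathcal C}\mathbb E\big[e^{-\lambda\cdot y(a)}\mid a\in\mathcal C\big].$$
Each pattern has at most $1/\theta$ heavy cells. By Lemma 9, each inner sum is at most $KM+\tau/\theta\le KM+1$.

Now restore the real bit $Z$. The bound in (H3) still holds and does not depend on $\delta$. So we can take $\delta$ in Lemma 6 small enough that each expectation above, averaged over $\xi$, changes by at most $1/T$. We can also ensure that the expected payment is at least $\mathbb E\,r(a)-1/T$.

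Since $1/T\le2\theta$, there is $A=n^{O(d)}$ such that Lemma 5 applies with
$$B=A/\theta,\qquad V=AK,\qquad\beta=AK\theta .$$
Take $\theta=\sqrt{\log N/(KT)}$, which lies in $[1/(2T),1]$ because $K\log N\le T$. The regret is $O(A\sqrt{KT\log N})$. ∎

### 3.5 Posted prices only

**Proof of Theorem 2(b).** We reproduce the mean in (2) with posted prices, at the cost of larger variance and lost revenue.

Draw $j$ uniformly from $\{0,\dots,d\}$, a uniformly random subset $U$ of the other $d$ alternatives, and independent $W_k\sim\mathrm{Exp}(1)$. Put $h_k=W_k/\lambda_k$ for $k\in U$, and $h_k=0$ otherwise. Let $\mathcal A$ be the event that $u_j(a)-u_k(a)>h_k$ for all $k\ne j$. Set $Z'=2^d(-1)^{|U|}\mathbf 1[\mathcal A]$. Expanding the product on the right shows that
$$\mathbb E[Z'\mid j]=\prod_{k\ne j}\mathbf 1[u_j>u_k]\Big(1-\Pr[W_k<\lambda_k(u_j-u_k)]\Big).$$
This equals $e^{-\lambda\cdot y(a)}$ if $j$ is the buyer's favorite, and $0$ otherwise. So $Z'$ has the mean in (2).

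To observe $\mathcal A$, add a common constant to all $d+1$ coordinates of $a-h$ so that the smallest becomes $0$. Call the result $a'$. Post the prices $a'_1,\dots,a'_d$, withholding products priced above $1$. Up to null events:

- If $a'_0=0$, then $\mathcal A$ holds exactly when the buyer chooses $j$.
- If $a'_0>0$, then $a'_j\ge a'_0>0$, so some product $k\ne j$ is free and has nonnegative utility. For $j=0$, the event $\mathcal A$ is false. For $j\ge1$, comparison with alternative $0$ is redundant, so again $\mathcal A$ holds exactly when the buyer chooses $j$.

With probability $\gamma$, run this experiment and use $Z=Z'/\gamma$ in (5). Otherwise post $a$ and use $Z=0$. Take $\theta=\gamma=(\log N/T)^{1/4}$.

The calculations for (H1) and (H2) are unchanged, except for an extra revenue loss of $\gamma$. We have $|Z|\le2^d/\gamma$ and $\mathbb E[Z^2\mid a,\lambda]\le4^d/\gamma$, and each pattern has at most $1/\theta$ heavy cells. So the left sides of (H3) and (H4) are at most $A/\gamma^2$, for some $A=n^{O(d)}$. Lemma 5 with $B=A/\gamma^3$, $V=A/\gamma^2$ and $\beta=A\gamma$ gives regret $O(A\gamma T)$. ∎

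## 4. The optimal exponent with $d$ options

Here $K=1$ and $d\ge3$. We write revenue as a signed mixture of halfspace indicators whose total weight is polylogarithmic. This reduces estimation to a one-dimensional problem. Representing a smooth function by halfspaces is classical [KKK]. We use the fact that the total weight of such a representation is unchanged by rescaling the coordinates.

**Lemma 11.** There are $A=O_d(\log^dT)$ and a random tuple $(i,\varepsilon,\omega,b)\in\{1,\dots,d\}\times\{\pm1\}\times\mathbb R^d\times\mathbb R$, whose law does not depend on $p$ or $v$, such that
$$\check r(p):=A\,\mathbb E\big[\varepsilon\,p_i\,\mathbf 1[\omega\cdot v\ge\omega\cdot p+b]\big]$$
satisfies $r^\circ(p)\le\check r(p)\le r(p)$. Moreover, $b$ has a density given $\omega$.

*Proof.* Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $F(z)=\prod_{k=1}^d(\chi(z_k)-\chi(z_k/2))$. This function is smooth and compactly supported.

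Fourier inversion in polar coordinates gives, for a normalizing constant $c$,
$$F(z)=c\int_{\mathbb S^{d-1}}\phi_\omega(\omega\cdot z)\,d\omega,\qquad\phi_\omega(t)=\int_{\mathbb R}|\rho|^{d-1}\widehat F(\rho\omega)e^{\mathrm i\rho t}\,d\rho .$$
The function $\rho\mapsto\rho|\rho|^{d-1}\widehat F(\rho\omega)$ and its derivative are bounded in $L^2$, uniformly in $\omega$. By Plancherel, so is $(1+|t|)\phi'_\omega(t)$. By Cauchy–Schwarz, $\phi_\omega'$ is then uniformly bounded in $L^1$. Also, $\phi_\omega$ is real and vanishes at $-\infty$. Hence
$$F(z)=c\iint\mathbf 1[\omega\cdot z\ge b]\,\phi'_\omega(b)\,db\,d\omega, \tag{7}$$
a signed mixture of total weight $O_d(1)$.

Take $L=O(\log T)$ with $2s_L\le T^{-5}$. The function
$$\check r(p)=\sum_{i=1}^dp_i\prod_{k\ne i}\chi\Big(\frac{u_i-u_k}{s_L}\Big)$$
lies between $r^\circ(p)$ and $r(p)$. By telescoping,
$$\check r(p)=\sum_{i=1}^dp_i\sum_{\ell\in\{0,\dots,L\}^d}F\Big(\Big(\frac{u_i-u_k}{s_{\ell_k}}\Big)_{k\ne i}\Big).$$
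Each argument of $F$ is linear in $v-p$. Substitute (7) into each of the $d(L+1)^d$ terms and normalize. ∎

**Three options test a slab.** Let $X=\omega\cdot v$ and $t<t'$. For a small $\zeta>0$, offer the product probabilities $\frac1{2d}\mathbf 1+j\zeta\omega$ for $j=0,1,2$, at prices $\pi_0$, $\pi_0+\zeta t$ and $\pi_0+\zeta(t+t')$. Choose $\pi_0$ so that the lowest price is $0$.

If $X\notin\{t,t'\}$, the middle option is the best of the three exactly when $t<X<t'$. The outside option can be chosen only if $v=0$, in which case $X$ is known. Infinite endpoints can be replaced by large finite ones, since $X$ is bounded.

**Proof of Theorem 2(c).** We combine Lemma 11 with optimistic rounding and the segment-tree estimator of [DLS].

Let $\gamma=(\log N/T)^{1/3}$, and choose $Q=2^h\in[1/\gamma,2/\gamma)$. Draw the tuple of Lemma 11, and put $X=\omega\cdot v$ and $t(p)=\omega\cdot p+b$. Define $t_0=-\infty$, $t_Q=\infty$, and
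$$t_j=\min\{t:\ w\{p:t(p)\le t\}\ge j/Q\}\qquad(0<j<Q).$$
Round $t(p)$ to a point $\tilde t(p)\in\{t_0,\dots,t_Q\}$, downward if $\varepsilon=1$ and upward if $\varepsilon=-1$.

Rounding can only increase $\varepsilon\mathbf 1[X\ge t(p)]$. It changes this quantity only if $t_j<t(p)<t_{j+1}$, where $j$ is the index with $X\in[t_j,t_{j+1})$. Such $p$ have total mass at most $1/Q$.

Build the complete binary tree whose leaves are the $Q$ intervals $[t_j,t_{j+1})$, some of which may be empty. It has fewer than $2Q$ nodes, and $X$ lies in $h+1$ of them. Each ray $[\tilde t(p),\infty)$ is the disjoint union of a set $\mathcal I(p)$ of at most $h+1$ nodes. Define a distribution on nodes by
$$\mu(I)\propto1/Q+w\{p:I\in\mathcal I(p)\}.$$
Its normalizing constant is at most $h+3$.

With probability $1-\gamma$, post $a\sim w$ and set $\hat g=0$. Otherwise draw $I\sim\mu$ and test whether $X\in I$, using $3\le d$ options. Since $b$ has a density, $X$ is almost surely not an endpoint. Then set
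$$\hat g(p)=\frac{A\,\varepsilon\,p_i}{\gamma\,\mu(I)}\,\mathbf 1[I\in\mathcal I(p)]\,\mathbf 1[X\in I].$$

We have $\mathbb E[\hat g(p)\mid\xi]=A\,\mathbb E[\varepsilon p_i\mathbf 1[X\ge\tilde t(p)]]\ge\check r(p)$, and the $w$-average of the excess is at most $A/Q$. With Lemma 4, this gives (H1) and (H2) for $\beta=(A+1)\gamma+4/T$. The choice of $\mu$ gives (H3) and (H4) with
$$B=\frac{2A(h+3)}{\gamma^2},\qquad V=\frac{A^2(h+3)^2}{\gamma}.$$
Lemma 5 now gives regret $O_d(\gamma T\log^{d+1}T)$. ∎

## 5. Lower bounds

**Proof of Theorem 3(a).** Let $v$ be uniform on $\{\mathbf e_1,\dots,\mathbf e_d\}$. Pricing every product at $1$ earns $1$. A menu with allocations $q^1,\dots,q^m$ earns at most $\frac1d\sum_{k=1}^d\max_jq^j_k\le m/d$. ∎

### 5.1 Two tools

With several products, lotteries can earn more than any item pricing. Our base instances must rule this out, and we use Myerson's payment identity [M] to check that they do.

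Suppose $v=\rho\,\omega$, with $\omega\in[0,1]^d$ fixed and $\rho$ random. As $\rho$ grows from $0$, the slope $q\cdot\omega$ of the chosen option is a nondecreasing step function with values in $[0,1]$. A jump of size $\alpha$ at $\rho=s$ raises the payment by $\alpha s$. So
$$\text{expected payment}=\sum_{\text{jumps }(\alpha,s)}\alpha\,s\Pr[\rho\ge s]. \tag{8}$$

Next, let $P$ be a distribution of values, and let $P_j=P+\nu_j$ be distributions for $j=1,\dots,J$. Write $\nu_j(\phi)=\int\phi\,d\nu_j$. For a menu $\mathcal M$, let $\pi_{\mathcal M}(v)$ be the payment. Let $I(\mathcal M)$ be the average over $j$ of the KL divergence from the law of the choice under $P$ to its law under $P_j$.

Suppose that $|d\nu_j/dP|\le\frac12$, and that
$$\sum_j\nu_j(\phi)^2\le\Lambda\int\phi^2\,dP\quad\text{for all bounded }\phi. \tag{9}$$
Bound KL by $\chi^2$ and apply (9) to the indicator of each choice region, as in the chi-square contraction method [ACT]. For every menu of size $m$, this gives
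$$I(\mathcal M)\le2\Lambda(m+1)/J. \tag{10}$$

**Lemma 12.** Suppose that:

1. no menu earns more than $R_0$ under $P$;
2. under each $P_j$, some item pricing earns at least $R_0+\Delta$;
3. $\|\nu_j\|_1\le c_1\Delta$ for every $j$;
4. $\frac1J\sum_j\nu_j(\pi_{\mathcal M})\le\Delta/4$ for every menu of size $m$.

If an algorithm with menus of size $m$ satisfies $\mathbb E_P\sum_tI(\mathcal M_t)\le1/(32c_1^2)$, then its regret under some $P_j$ is at least $T\Delta/2$.

*Proof.* By the chain rule, Pinsker's inequality and Jensen's inequality, the total variation distance between the transcripts under $P$ and $P_j$ is at most $1/(8c_1)$ on average over $j$.

The regret under $P_j$ is at least $T\Delta-\mathbb E_{P_j}\sum_t\nu_j(\pi_{\mathcal M_t})$. The sum has absolute value at most $c_1T\Delta$. So replacing $\mathbb E_{P_j}$ by $\mathbb E_P$ costs at most $T\Delta/4$ on average. Condition 4 finishes the proof. ∎

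### 5.2 With $d$ options the regret is $\Omega(T^{2/3})$

**Proof of Theorem 3(b).** We embed a hidden bump, as in [KL], in an instance that ties up $d-1$ of the options.

Under $P$, the buyer has a uniformly random type $k\in\{1,\dots,d\}$. Type $k\ge2$ has $v=\mathbf e_k$. Type $1$ has $v=\rho\,\mathbf e_1$, where $\rho\in[\frac18,\frac14]$ and $\Pr[\rho\ge s]=1/(8s)$ on that interval. By (8), no menu earns more than $R_0=(d-1+\frac18)/d$. An item pricing attains this.

Split $[\frac16,\frac14)$ into $J$ intervals of length $2\epsilon$, where $\epsilon=1/(24J)$. To obtain $P_j$, lower the density of $\rho$ by $1$ on the left half of interval $j$ and raise it by $1$ on the right half. The original density is at least $2$, so $|d\nu_j/dP|\le\frac12$. By Cauchy–Schwarz, (9) holds with $\Lambda=\epsilon/d$.

Pricing product $1$ at the midpoint of interval $j$ gains at least $\Delta=\epsilon/(6d)$. Also $\|\nu_j\|_1=12\Delta$. With $d$ options, the payment of type $1$ has at most $d$ jumps, so $\nu_j(\pi_{\mathcal M})\ne0$ for at most $d$ indices $j$. Thus conditions 1–4 hold once $J\ge48d$.

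Call a menu *bad* if some type $k\ge2$ pays at most $\frac12$. A bad menu loses at least $1/(2d)$ under $P$. By (10), it has $I(\mathcal M)\le96\epsilon^2$.

In any other menu, each type $k\ge2$ takes an option with $q_k\ge\pi>\frac12$. These $d-1$ options are distinct, and type $1$ never takes any of them. So the choice is determined by the type and one threshold on $\rho$.

That threshold is affected by at most one $\nu_j$. If it is affected, both of its sides have probability at least $\frac14$ given type $1$. The $\chi^2$ bound then shows that the divergence is at most $16\epsilon^2$. Hence $I(\mathcal M)\le16\epsilon^2/J=384\epsilon^3$.

If the expected number of bad menus under $P$ exceeds $T^{2/3}$, the regret under $P$ is at least $T^{2/3}/(2d)$. Otherwise
$$\mathbb E_P\sum_tI(\mathcal M_t)\le96\epsilon^2T^{2/3}+384\epsilon^3T .$$
Take $J=\lceil C'T^{1/3}\rceil$ for a large absolute constant $C'$. Lemma 12 gives regret $T\Delta/2=\Omega(T^{2/3}/d)$. ∎

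### 5.3 The logarithmic factor is necessary

The construction uses Haar functions on all dyadic boxes of a given volume, as in Roth's discrepancy bound [R]. Zuo [Z] uses Haar perturbations in one dimension.

**Proof of Theorem 3(c).** Under $P$, let $v=\rho\,(1,\omega_2,\dots,\omega_d)$. Here the $\omega_k$ are uniform on $[\frac14,\frac12]$, and $\rho\in[\frac14,1]$ has $\Pr[\rho\ge s]=1/(4s)$ on that interval. All these variables are independent. By (8), no menu earns more than $R_0=\frac14$.

Use the volume-preserving coordinates $z_1=v_1$ and $z_k=v_1-v_k$ for $k\ge2$. Let $\mathcal Q$ be the cube
$$z_1\in[\tfrac{16}{32},\tfrac{17}{32}],\qquad z_k\in[\tfrac9{32},\tfrac{10}{32}]\quad(k\ge2).$$
On $\mathcal Q$ we have $\frac38\le v_k/v_1\le\frac8{17}$ for $k\ge2$. So $P$ has density $4^{d-2}v_1^{-d-1}\ge2$ there.

View a point of $\mathcal Q$ as a price vector $p$. For every $\omega$, the buyer takes nothing near $\rho=\frac14$ and takes product $1$ near $\rho=1$. By (8), $p$ earns exactly $\frac14$.

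*The perturbations.* Consider all dyadic boxes in $\mathcal Q$ of volume $s=2^{-n}32^{-d}$. There are $J=2^n\binom{n+d-1}{d-1}$ of them. Put
$$G=sJ=\Theta_d(n^{d-1}).$$
For box $j$ with center $z^*$, let $\nu_j$ have density $\prod_k\operatorname{sign}(z_k-z^*_k)$ on the box and $0$ elsewhere. These tensor Haar functions are orthogonal, each with squared norm $s$. Bessel's inequality gives (9) with $\Lambda=s/2$. Also $|d\nu_j/dP|\le\frac12$ and $\|\nu_j\|_1=s$.

*The gain.* Post the prices corresponding to the center of box $j$, and put $x=z-z^*$. The coordinates of $x$ are the utility advantages of product $1$ over the other $d$ alternatives. So product $1$ is chosen on the positive orthant, which has $\nu_j$-mass $2^{-d}s$.

The alternative corresponding to coordinate $k$ is chosen when $x_k<0$ and $x_l>x_k$ for all $l\ne k$. For fixed $x_k$, the integral of $\operatorname{sign}(x_l)$ over $x_l>x_k$ within the box is nonnegative. Hence this region has nonpositive $\nu_j$-mass.

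The masses of all the regions sum to $0$. Every other alternative is cheaper than product $1$ by at least $\frac14$. The revenue therefore increases by at least $\Delta=2^{-d-2}s$, and conditions 1–3 hold with $c_1=2^{d+2}$.

*Conclusion.* By (9) and Cauchy–Schwarz, every menu satisfies
$$\frac1J\sum_j\nu_j(\pi_{\mathcal M})\le\sqrt{\Lambda/J}=s/\sqrt{2G}.$$
This is at most $\Delta/4$ once $n\ge n_0(d)$, which gives condition 4. By (10),
$$\mathbb E_P\sum_tI(\mathcal M_t)\le T(m+1)s^2/G .$$
Choose the least $n$ for which the right side is at most $1/(32c_1^2)$. For $T\ge T_0(d)$ we have $n=\Omega_d(\log T)$ and $n\ge n_0(d)$. By minimality, $s=\Omega_d(\sqrt{G/(mT)})$. Lemma 12 gives regret
$$T\Delta/2=\Omega_d\Big(\sqrt{T(\log T)^{d-1}/m}\Big).\qquad∎$$

## 6. Limitations and open questions

Theorem 1 determines the regret exponent for every pair $(d,m)$ except $(2,2)$. That case remains open, because the slab test of Section 4 needs three options. The exact exponent for posted prices without lotteries is also open for $d\ge2$. Our results place it in $[\frac23,\frac34]$ for every $d$.

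The guarantees are minimax, and we do not extend the instance-wise results of [DLS]. The algorithms keep one weight per expert, so competing with all item pricings takes time $T^{O(d)}$. As in [DLS], the queries use very small probabilities and rely on buyers maximizing expected utility exactly.
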